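\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\font\cyr=wncyr10 scaled \magstep1
\def\Sh{\text{\cyr Sh}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\newcommand{\F}{\mathbb F}
\newcommand{\ve}{\varepsilon}
\newcommand{\Dl}{\Delta}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Brauer--Siegel theorem in families of function fields]
{Brauer--Siegel theorem for abelian varieties in families of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The asymptotic formula of Kunyavski\u\i{} and Tsfasman for constant abelian
varieties has so far been established only as an upper bound. We prove it, with
an optimal error term, in Artin--Schreier--Witt towers, and extend it there to
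arbitrary abelian varieties. We also construct asymptotically good families in
which its correction term is attained to first order.
\end{abstract}

\maketitle

\section{Introduction}

The Brauer--Siegel theorem compares the class number times the regulator of a
global field with its discriminant. Tsfasman and Vl\u adu\c t \cite{TV} showed
that in families with many places of small degree this comparison acquires a
correction term. For an abelian variety, the corresponding product is
$\Sh\cdot\Dl$, the order of the Shafarevich--Tate group times the regulator.
Kunyavski\u\i{} and Tsfasman \cite[Th.~2.1, 2.2]{KT} stated that for a constant
abelian variety $A_0/\F_q$ of dimension $d$, over the function fields of an
asymptotically exact family of curves of genus $g\to\infty$,
\begin{equation}\label{KT}
\lim\frac1g\log_q(\Sh\cdot\Dl)
=d-\sum_{m\ge1}\beta_m\log_q\frac{N_m(A_0)}{q^{dm}} .
\end{equation}
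The notation is recalled in Section \ref{sec:main}.

Their argument interchanges two limits on the critical line, and Lebacque and
Zykin \cite{LZ} pointed out that this step is not justified. Zykin
\cite[\S5]{Zy} proved that the right-hand side of \eqref{KT} bounds the upper
limit. The open problem is therefore the lower bound. The situation is similar
over a fixed function field, where Hindry \cite{Hi} and Hindry--Pacheco
\cite{HP} compare $\Sh\cdot\Dl$ with the height. There the expected asymptotic
formula is known for particular families whose $L$-functions or Newton polygons
can be computed; see \cite{HP}, \cite{Ul}, and, for Artin--Schreier families,
\cite{Gr}, \cite{GU}, \cite{GW}. For a general abelian variety in the
Artin--Schreier tower, Ulmer \cite{Ul} showed, under a semistability assumption,
that the lower limit of the Brauer--Siegel ratio is at least $0$.

We prove three results.

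First, the Brauer--Siegel formula holds in every Artin--Schreier--Witt tower,
over any base curve and for \emph{any} abelian variety, with an error term of
optimal order (Theorem \ref{th:gen}). For constant varieties this gives
\eqref{KT} unconditionally in these towers. For nonconstant ones the estimate of
the special value is unconditional, and its translation into a statement on
$\Sh\cdot\Dl$ needs the finiteness of $\Sh$.

Second, these towers have all $\beta_m=0$, so we treat the correction term
separately. For elliptic curves, we show that the upper bound in \eqref{KT} is
attained to first order in the direction of every sequence $(\beta_m)$ that
occurs (Theorem \ref{th:good}). We know of no earlier lower bound that detects
this term.

Third, for all curves we give a quantitative form of Zykin's inequality which
isolates the exact obstruction to \eqref{KT} (Theorem \ref{th:all}).

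We neither prove nor disprove \eqref{KT} for arbitrary families. Remark
\ref{rem:formal} shows that it does not follow from the Riemann hypothesis and
the positivity of point counts.

The combination of equidistribution with Liouville's inequality is due to
Griffon \cite{Gr}, who applied it to Kloosterman sums, and linear forms in
logarithms were applied to Gauss sums in \cite{GU}. Our contribution here is an
argument that needs no knowledge of the monodromy group. The proof of Theorem
\ref{th:good} adapts first moments over prime conductors (see \cite{AK} for
$\F_q(t)$) to base curves of growing genus.

\section{Main theorems}\label{sec:main}

Fix $k=\F_q$, of characteristic $p$. Curves are smooth, projective and
geometrically irreducible over $k$. For a curve $X$ of genus $g$, let
$N_m=|X(\F_{q^m})|$, let $B_m$ be the number of places of degree $m$, and write
$$Z_X(u)=\frac{P_X(u)}{(1-u)(1-qu)},\qquad
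P_X(u)=\prod_{j=1}^{2g}(1-\gamma_j\sqrt q\,u),\qquad|\gamma_j|=1.$$
A family with $g\to\infty$ is \emph{asymptotically exact} if all the limits
$\beta_m=\lim B_m/g$ exist, and \emph{asymptotically good} if one of them is
nonzero. (The definition in \cite{KT} is printed with $N_m$, but the computation
there uses $B_m$.) Every family has an asymptotically exact subfamily, and
$\sum m\beta_m/(q^{m/2}-1)\le1$ \cite{Ts}.

Let $A_0/k$ be an abelian variety of dimension $d$ with Frobenius roots
$\alpha_i\sqrt q$ $(1\le i\le 2d)$. Put $N_m(A_0)=|A_0(\F_{q^m})|$, so that
\begin{equation}\label{Nm}
N_m(A_0)/q^{dm}=\prod_i|1-\alpha_i^mq^{-m/2}|.
\end{equation}
By Milne's theorem \cite[Th.~3]{Mi}, the Shafarevich--Tate group of $A_0$ over
$K=k(X)$ is finite, the regulator $\Dl$ is a positive integer, and
\begin{equation}\label{Milne}
\Sh\cdot\Dl=q^{dg}\prod_{\alpha_i\ne\gamma_j}|1-\gamma_j/\alpha_i| .
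\end{equation}

\begin{thm}\label{th:all}
Let $g\ge q^3$, $M=\lfloor\log_qg\rfloor$, $\eta=(\log M)/M$, and
$$\delta=\sum_{0<|\alpha_i-\gamma_j|<\eta}\log_q\frac{\eta}{|\alpha_i-\gamma_j|}\ \ge0 .$$
Then
$$\log_q(\Sh\cdot\Dl)=dg-\sum_{m\le M}B_m\log_q\frac{N_m(A_0)}{q^{dm}}-\delta
+O_q\Big(dg\,\frac{\log\log g}{\log g}\Big).$$
An asymptotically exact family satisfies \eqref{KT} if and only if $\delta=o(g)$.
\end{thm}

\begin{proof}
Put $s_m=\sum_j\gamma_j^m=q^{m/2}+q^{-m/2}-N_mq^{-m/2}$. Sum the nonnegative
Fej\'er kernel $\sum_{|m|<2M}(1-|m|/2M)w^m$ over $w=\gamma_j$. Since $q^M\le g$,
we obtain
\begin{equation}\label{basic}
\sum_{m\le M}N_mq^{-m/2}\ll g,\qquad\sum_{m\le M}|s_m|\ll g .
\end{equation}
Summing a rotated Fej\'er kernel of order $M$ now shows that any arc of length
$1/M$ contains $O(g/M)$ of the $\gamma_j$.

Fix $z$ with $|z|=1$, and put $\rho=1-\eta$. For $|w|=1$ we have
$|1-\rho w|^2=\eta^2+\rho|1-w|^2$. Hence, for $w\ne1$,
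$$\log|1-w|=\log|1-\rho w|-\log^+\frac\eta{|1-w|}
+O\Big(\eta+\min\Big(1,\frac{\eta^2}{|1-w|^2}\Big)\Big).$$
By the bound for arcs, the errors summed over $w=\gamma_j/z$ are $O(g\eta)$. The
terms with $\gamma_j=z$ contribute $O((g/M)|\log\eta|)=O(g\eta)$ to
$$\sum_j\log|1-\rho\gamma_j/z|=-\sum_{m\ge1}\rho^ms_m\operatorname{Re}(z^m)/m .$$
In the last series, the terms with $m>M$ contribute $O(g\rho^M/M\eta)=O(g/M)$.
In the others, replacing $\rho^m$ by $1$ costs $O(g\eta)$ by \eqref{basic}, and
replacing $s_m$ by $-N_mq^{-m/2}$ costs $O(\sqrt g)$. Since
$N_m=\sum_{e|m}eB_e$, what remains is
$$-\sum_{e\le M}B_e\log|1-z^eq^{-e/2}|+O\Big(q^{-M/4}\sum_{e\le M}B_eq^{-e/2}\Big).$$
Summing over $z=\alpha_i$ and using \eqref{Nm}--\eqref{basic}, we get the
formula. The last assertion follows, since \eqref{basic} gives
$\sum_{M_0<m\le M}B_mq^{-m/2}\ll g/M_0$ for every $M_0$.
\end{proof}

\begin{remark}\label{rem:formal}
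Let $E_0$ be an elliptic curve, and let $a_n$ be its trace over $\F_{q^n}$.
Choose $a=a_n\pm1$ with $|a|\le2q^{n/2}$. The polynomial $1-au^n+q^nu^{2n}$
satisfies the functional equation and the Riemann hypothesis with $g=n$. For
large $n$ its formal point counts are positive, and all $\beta_m$ vanish. Yet
the right-hand side of \eqref{Milne} equals $(a-a_n)^2=1$, whereas \eqref{KT}
predicts $q^{(1+o(1))n}$. So a lower bound must use more about the curves.
\end{remark}

We next turn to the correction term. The point of the following statement is
that the loss $\ve\lambda$ is arbitrarily small compared with that term, which
is proportional to $\lambda$.

\begin{thm}\label{th:good}
Let $E_0/k$ be an elliptic curve, let $\{X_i\}$ be an asymptotically exact
family with limits $\beta_m$, and let $\ve>0$. After passing to a subfamily,
there exist $\lambda\in(0,1]$ and covers $Y_i\to X_i$ of bounded degree, forming
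an asymptotically exact family with limits $\beta'_m$, such that
$$\sum_m|\beta_m'-\lambda\beta_m|\,q^{-m/2}\le\ve\lambda$$
and, for $E_0$ over $k(Y_i)$,
$$\liminf_{i\to\infty}\frac{\log_q(\Sh\cdot\Dl)}{g(Y_i)}\ge
1-\sum_m\beta'_m\log_q\frac{N_m(E_0)}{q^m}-\ve\lambda .$$
If only finitely many $\beta_m$ are nonzero, one can take
$\beta_m'=\lambda\beta_m$.
\end{thm}

For example, if $q$ is a square, there are families with $\beta_1=\sqrt q-1$ and
all other $\beta_m=0$ \cite{Ih}. For every $E_0$ with $N_1(E_0)<q$, we thus
obtain families in which $\liminf g^{-1}\log_q(\Sh\cdot\Dl)>1$.

The covers will be built by repeated use of the following lemma.

\begin{lem}\label{lem:moment}
For each $M\ge1$ there is an integer $C=C(q,M)\ge2$ with the following property.
Let $X$ have genus $g\ge1$, let $S$ be its set of places of degree at most $M$,
and let $|u_0|=q^{-1/2}$. Then there is a double cover $Y\to X$, split at all
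places of $S$, of genus $(C+1)g$ or $(C+1)g+1$, such that $L=P_Y/P_X$ satisfies
$$|L(u_0)|\ge\frac13\,\Big|\frac{P_X(u_0^2)}{1-u_0^2}\prod_{v\in S}(1+u_0^{\deg v})\Big| .$$
\end{lem}

\begin{proof}
Implied constants depend only on $q$ and $M$, and $C$ is taken large compared
with them. Put $\Sigma=\sum_{v\in S}v$ and $\sigma=\deg\Sigma$. By Weil's bound,
$\sigma=O(g)$. For an effective divisor $h$, let $T(h)$ be the set of places
outside $S$ that occur in $h$ with odd multiplicity. Put $\square(h)=1$ if
$T(h)$ is empty, and $\square(h)=0$ otherwise.

Let $N\ge Cg$. We first construct a probability measure on quadratic characters
$\chi$ of $K$, split at $S$ and of conductor degree $2(N-g+1)$, such that
\begin{equation}\label{orth}
\mathbf E\,\chi(h)=\square(h)+O(N^2q^{O(g)-N})\qquad(\deg h\le N).
\end{equation}
Such a character defines a double cover of genus $g+N$, and its $L$-function has
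degree $2N$.

\emph{The case $p\ne2$.} Put $e=2(N-g+1)>N$. Let
$\mathcal S\subset K^*/K^{*2}$ consist of the classes having even valuation
outside $S$. Its order is at most $2^{|S|+2g+1}$. If $x$ has even valuation at a
place $P$, put $(x/P)=\pm1$ according as $x$ is or is not a square in $K_P$.
Call a place $P$ of degree $e$ \emph{admissible} if $(x/P)=1$ for all
$x\in\mathcal S$.

For admissible $P$, consider the group of divisors prime to $P$, modulo doubles
and modulo the places of $S$. The rule $\dv x\mapsto(x/P)$, for $x$ a unit at
$P$, is a well-defined character of a subgroup of finite index. By class field
theory, each of its extensions to the whole group is a quadratic character of
conductor $P$, split at $S$. We choose $P$ uniformly among the admissible
places, and then $\chi$ uniformly among these extensions.

If $\square(h)=1$, then $\chi(h)=1$. Suppose $\square(h)=0$. If $h$ is not
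principal modulo doubles and places of $S$, then $\chi(h)$ has mean zero for
each $P$. Otherwise $h\equiv\dv x_h$ with $x_h$ independent of $P$, and
$\chi(h)=(x_h/P)$. We have
$$\sum_{P\text{ admissible}}(x_h/P)
=\frac1{|\mathcal S|}\sum_{x\in\mathcal S}\ \sum_{\deg P=e}(xx_h/P)\ll Nq^{e/2}$$
by Weil's bound, because $K(\sqrt{xx_h})/K$ is ramified at $T(h)$ and has
conductor degree at most $\sigma+N$. Apply the same formula with $x_h$ replaced
by $1$. Constants are squares at $P$, as $e$ is even, so the number of
admissible places is at least
$B_e/|\mathcal S|-O(Nq^{e/2})\gg q^e/(e|\mathcal S|)$. This proves \eqref{orth}.

\emph{The case $p=2$.} Put $e=N-g+1$. Choose $P$ uniformly among the places of
degree $e$, then choose $f$ uniformly among the nonconstant elements of
$H^0(X,\mathcal O(P-\Sigma))$. Let $\chi$ be the character of $y^2+y=f$. It has
conductor $2P$ and is split at $S$. The constants form a fraction at most
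$q^{g+\sigma-e}$ of this space, and $P$ divides $h$ with probability
$O(Nq^{-e})$. Both are within the error allowed in \eqref{orth}. So we may
average over all $f$ and assume that $P\nmid h$. Then
$$\chi(h)=(-1)^{\Tr_{k/\F_2}\ell(f)},\qquad
\ell(f)=\sum_{v\in T(h)}\Tr_{k(v)/k}f(v).$$
This is $1$ if $\square(h)=1$. If $\square(h)=0$, its mean over $f$ is zero
unless $\ell$ vanishes identically. In that event Serre duality gives a
differential $\omega$ which vanishes at $P$ and satisfies
$$\dv\omega\ge-\Sigma-\sum_{v\in T(h)}v,\qquad
\operatorname{res}_v\omega=1\quad(v\in T(h)).$$
The displayed conditions do not involve $P$, and have at most $q^{g+\sigma}$
solutions. Each solution is nonzero and has zeros of total degree at most
$2g-2+\sigma+N<2e$, so it vanishes at no more than one place of degree $e$. The
event therefore has probability at most $q^{g+\sigma}/B_e$. This proves
\eqref{orth}.

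\emph{The first moment.} Write $u=z/\sqrt q$ and $L(\chi,u)=\sum c_nz^n$. The
functional equation $c_{2N-n}=c_n$ gives
$$z^{-N}L(\chi,u)=c_N+\sum_{n<N}c_n(z^{n-N}+z^{N-n}).$$
We have $\sum_h\square(h)u^{\deg h}=G(z)/(1-z^2)$, where
$$G(z)=\frac{P_X(u^2)}{1-u^2}\prod_{v\in S}(1+u^{\deg v})=\sum_{n\ge0}G_nz^n .$$
Cauchy's estimate on $|z|=q^{1/4}$ gives $|G_n|\le q^{O(g)-n/4}$. On $|z|=1$ we
have $|G(z)|\ge q^{-O(g)}$. There are at most $q^{n+O(g)}$ effective divisors of
degree $n$. So for $|z|=1$, formula \eqref{orth} yields
$$W_N:=\mathbf E\,z^{-N}L(\chi,u)=\sum_{n\le N}G_nU_{N-n}(z)+O(q^{O(g)-N/4}),$$
where $U_j(z)=z^j+z^{j-2}+\dots+z^{-j}$. Since $U_{j+1}-zU_j=z^{-j-1}$ for
$j\ge-1$ (with $U_{-1}=0$), we get
$$W_{N+1}-zW_N=z^{-N-1}G(z)+O(q^{O(g)-N/4}).$$
Take $N=Cg$ and $z=u_0\sqrt q$. For $C$ large, one of $|W_N|$, $|W_{N+1}|$ is at
least $|G(z)|/3$. The same bound then holds for $|L(\chi,u_0)|$ for some $\chi$.
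\end{proof}

\begin{proof}[Proof of Theorem \ref{th:good}]
Put $u_0=\alpha_1/\sqrt q$, so that $|1-u_0^m|^2=N_m(E_0)/q^m$. Fix $M$, and set
$$t=\sum_{m>M}\beta_mq^{-m/2},\qquad
c=-\sum_{m\le M}\beta_m\log_q\frac{N_m(E_0)}{q^m}.$$
Below, implied constants depend only on $q$. In particular $c=O(1)$.

Starting from $X^{(0)}=X_i$, apply Lemma \ref{lem:moment} $J$ times to obtain
double covers $X^{(j+1)}\to X^{(j)}$, with $L_j=P_{X^{(j+1)}}/P_{X^{(j)}}$. Pass
to a subfamily in which every level is asymptotically exact, with limits
$\beta^{(j)}_m$. Put $\lambda_j=(2/(C+1))^j$, so that
$g(X^{(j)})\sim2^jg_i/\lambda_j$, where $g_i=g(X_i)$.

The places of $X_i$ of degree at most $M$ split completely in $X^{(j)}$. Any
other place has at most $2^j$ places above it, none of smaller degree. Hence
\begin{equation}\label{betas}
\beta_m^{(j)}=\lambda_j\beta_m\quad(m\le M),\qquad
\sum_{m>M}\beta_m^{(j)}q^{-m/2}\le\lambda_jt .
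\end{equation}
In any asymptotically exact family, $g^{-1}\log|P_X(u_0^2)|$ tends to
$-\sum\beta_m\log|1-u_0^{2m}|$. Indeed, as $|u_0^2|=1/q$, the $m$th term of the
logarithmic series is $O(gq^{-m/2})$, and dominated convergence applies. The
lemma and \eqref{betas} therefore give
$$\liminf\,g_i^{-1}\log_q|L_j(u_0)|^2\ge2^j(c-O(t)).$$

Let $Y_i=X^{(J)}$ and $\lambda=\lambda_J$. Since $L_j(u_0)\ne0$, formula
\eqref{Milne} shows that passing from $X_i$ to $Y_i$ multiplies $\Sh\cdot\Dl$ by
$q^{g(Y_i)-g_i}\prod_{j<J}|L_j(u_0)|^2$. Over $X_i$ we use only
$\Sh\cdot\Dl\ge1$. Dividing by $g(Y_i)\sim2^Jg_i/\lambda$, we find
$$\liminf\frac{\log_q(\Sh\cdot\Dl)}{g(Y_i)}\ge1+\lambda c-O\big(\lambda(t+2^{-J})\big).$$
By \eqref{betas}, the series $-\sum\beta_m'\log_q(N_m(E_0)/q^m)$ equals
$\lambda c+O(\lambda t)$, and
$\sum|\beta'_m-\lambda\beta_m|q^{-m/2}\le2\lambda t$. It remains to take $M$ and
$J$ large. If only finitely many $\beta_m$ are nonzero, choose $M$ with $t=0$.
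\end{proof}

\section{Generalizations}\label{sec:gen}

We now fix $X$ and let $A$ be an arbitrary abelian variety of dimension $d$ over
$K=k(X)$. Let $W$ be a finite product of ring schemes of truncated Witt vectors
over $k$. Denote its dimension by $s$, the exponent of its additive group by
$p^b$, and its $q$-Frobenius endomorphism by $\phi$. Fix $f\in W(K)$, and assume
that for each $n$ the equation
$$\phi^n(y)-y=f$$
defines a geometrically irreducible cover $X_n\to X$, of degree $q^{sn}$. We
call $\{X_n\}$ an \emph{Artin--Schreier--Witt tower}, and write $K_n=k(X_n)$ and
$g_n=g(X_n)$. The simplest case is $y^{q^n}-y=f$, where the assumption holds as
soon as $f$ has a pole of order prime to $p$.

Write the $L$-function of $A/K_n$ in the variable $u$, with centre $u=1/q$. Let
$L_n^*$ be the value of $L(u)/(1-qu)^r$ at the centre, where $r$ is the order of
vanishing. Let $\tau$ be the product of the local Tamagawa numbers of $A/K_n$,
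and let $h_n$ be the degree of the Hodge line bundle of its N\'eron model. By
\cite{KaT}, if the Shafarevich--Tate group is finite, then
\begin{equation}\label{BSD}
L_n^*=\frac{\Sh\cdot\Dl\cdot\tau}
{q^{h_n+d(g_n-1)}\,|A(K_n)_{\rm tors}|\,|A^\vee(K_n)_{\rm tors}|}.
\end{equation}

\begin{thm}\label{th:gen}
For every abelian variety $A/K$ and every Artin--Schreier--Witt tower,
$$\log|L_n^*|=O\Big(q^{sn}\,\frac{\log n}n\Big)\qquad(n\ge2).$$
For every $n\ge2$ such that $A/K_n$ has finite Shafarevich--Tate group,
$$\log_q(\Sh\cdot\Dl\cdot\tau)=dg_n+h_n+O\Big(q^{sn}\,\frac{\log n}n\Big).$$
The implied constants depend on $A$, $K$, $W$ and $f$, but not on $n$.
\end{thm}

We fix a prime $\ell\ne p$ and an isomorphism $\ov{\mathbb Q}_\ell\cong\mathbb C$.
The key step is to show that Frobenius eigenvalues are rarely close to $1$
without being equal to $1$.

\begin{lem}\label{lem:close}
Let $\mathcal H$ be a lisse $\ov{\mathbb Q}_\ell$-sheaf, pure of weight $0$, on
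a smooth geometrically connected $k$-variety $Z$ of dimension $s\ge1$. There are
$c,C>0$ such that, for $n\ge2$ and $0<t\le1$, the number of points
$a\in Z(\F_{q^n})$ whose Frobenius has an eigenvalue $\theta$ on $\mathcal H$
with $0<|1-\theta|<tn^{-C}$ is $O(q^{sn}(t^c+q^{-cn}))$.
\end{lem}

\begin{proof}
We may assume that $\mathcal H$ is irreducible. By \cite[1.3.4]{De},
$\mathcal H=\mathcal H_0\otimes\xi^{\deg}$ with $\det\mathcal H_0$ of finite
order. Comparing determinants shows that $\xi$ is algebraic and $|\xi|=1$.

Let $G^g\subset G$ be the geometric and arithmetic monodromy groups of
$\mathcal H_0$. The identity component of $G^g$ is semisimple, and $G^g$ times
the centre of $G$ has finite index in $G$ \cite[1.3.9--1.3.12]{De}. The centre
consists of scalars whose determinant has finite order, so $G/G^g$ is finite.

Let $\mathcal K$ be a maximal compact subgroup of $G(\mathbb C)$. The semisimple
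part of the Frobenius of $a\in Z(\F_{q^n})$ defines a conjugacy class $\kappa_a$
of $\mathcal K$. It lies in a coset $\mathcal K_n$ of $\mathcal K\cap G^g$ that
depends only on $n$.

Let $\rho$ be an irreducible representation of $\mathcal K$. If $\rho$ is
trivial on $G^g$, its character is constant on $\mathcal K_n$. Otherwise its
character has mean zero on $\mathcal K_n$, and $\rho(\mathcal H_0)$ has no top
cohomology. The sum of the compactly supported Betti numbers of
$\rho(\mathcal H_0)$ is $O(\dim\rho)$ \cite[Th.~9.2.6]{KS}, so
\cite[3.3.1]{De} gives $\sum_a\Tr\rho(\kappa_a)\ll\dim\rho\cdot q^{(s-1/2)n}$.
For a class function $\Phi=\sum c_\rho\Tr\rho$, the Sobolev inequality bounds
$\sum|c_\rho|\dim\rho$ by $O(\|\Phi\|_{C^\nu})$, for some $\nu\ge1$ depending
only on $\mathcal K$. Thus
\begin{equation}\label{equi}
\sum_a\Phi(\kappa_a)=|Z(\F_{q^n})|\int_{\mathcal K_n}\Phi
+O\big(q^{(s-1/2)n}\|\Phi\|_{C^\nu}\big),
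\end{equation}
where $\mathcal K_n$ carries its invariant probability measure.

On each connected component $\mathcal C$ of $\mathcal K$, write
$$\det(T-\kappa)=Q_{\mathcal C}(T)\,R(T,\kappa),$$
where $Q_{\mathcal C}$ is the monic greatest common divisor of the
characteristic polynomials of all $\kappa\in\mathcal C$. Then $R(z,\cdot)$ is a
real analytic class function on $\mathcal K$. The eigenvalues in the lemma are
$\theta=\xi^n\theta_0$, where $\theta_0$ is a root of one of these two factors
at $\kappa=\kappa_a$.

The roots of $Q_{\mathcal C}$ are roots of unity, since $\mathcal C$ contains an
element of finite order. They are finite in number, and Baker's theorem
\cite{BW} gives $C$ such that, for each of them, $|1-\xi^n\theta_0|$ is either
$0$ or at least $n^{-C}$. These eigenvalues are therefore not counted.

If $\theta_0$ is a root of $R(T,\kappa_a)$, then
$|R(\xi^{-n},\kappa_a)|\ll|1-\theta|$. By the definition of $Q_{\mathcal C}$,
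there is no $z$ for which $R(z,\cdot)$ vanishes identically on $\mathcal C$. By
analyticity, near each $(z_0,\kappa_0)$ with $|z_0|=1$, some directional
derivative in $\kappa$, of some order $j\ge0$, of $\operatorname{Re}R$ or
$\operatorname{Im}R$ is bounded away from zero. A real function whose $j$th
derivative $(j\ge1)$ is bounded away from zero on an interval is at most $t$ in
absolute value on a set of measure $O(t^{1/j})$. By Fubini's theorem and
compactness, there is $c_0>0$ with
$$\operatorname{meas}\{\kappa\in\mathcal K:|R(z,\kappa)|\le t\}\ll t^{c_0}
\qquad\text{uniformly for }|z|=1 .$$
Apply \eqref{equi} to $\Phi=\varphi(|R(\xi^{-n},\cdot)|^2/t^2)$, where
$\varphi\ge0$ is a fixed smooth compactly supported function equal to $1$ on a
sufficiently large interval around $0$. The number of points in question is
$O(q^{sn}(t^{c_0}+t^{-2\nu}q^{-n/2}))$. This number increases with $t$, so we
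may replace $t$ by $\max(t,q^{-n/8\nu})$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
Let $U\subset X$ be a dense affine open set on which $f$ is regular and $A$ has
good reduction, and let $U_n$ be its preimage in $X_n$. Let $V$ be the lisse
sheaf $H^1(A)$ on $U$; it is pure of weight $1$.

\emph{Factorization of the $L$-function.} Take a character $\psi$ of $W(\F_p)$
that is faithful on each factor, and put $\psi_m=\psi\circ\Tr$ on
$W(\F_{q^m})$. The pairing $(a,x)\mapsto\psi_m(ax)$ is perfect, and $\phi^{-n}$
is adjoint to $\phi^n$. Hence for $x\in W(\F_{q^m})$,
$$|\{y\in W(\F_{q^m}):\phi^ny-y=x\}|
=\sum_{a\in W(\F_{q^m}),\ \phi^na=a}\psi_m(ax).$$
Let $\mathcal L(af)$ be the Lang sheaf on $W\times U$ with trace function
$\psi_m(af(x))$. Comparing logarithms, we obtain
\begin{equation}\label{fact}
L(U_n,V,u)=\prod_{\deg a\,|\,n}L\big(U_{k(a)},V\otimes\mathcal L(af),u^{\deg a}\big),
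\end{equation}
where $a$ runs over the closed points of $W$.

Let $\mathrm{pr}\colon W\times U\to W$ be the projection. The sheaf
$\mathcal G=R^1\mathrm{pr}_!(V\otimes\mathcal L(af))(1)$ is constructible and
mixed of weights $\le0$ \cite[3.3.1]{De}. In particular, its stalks have
dimension at most some $D$. Let $\Theta(a)$ be the multiset of Frobenius
eigenvalues of absolute value $1$ on the stalk at $a$.

By \cite[3.2.3]{De}, the full $L$-function of $A/K_n$ is $P_1/(P_0P_2)$, where
$P_i$ is pure of weight $i+1$ and $\deg P_0,\deg P_2\le2d$. The Euler factors
missing from $L(U_n,V,u)$ have weights $\le1$ \cite[1.8.1]{De}, and the
denominators on the right of \eqref{fact} have weight $3$. Taking the parts of
weight $2$ in \eqref{fact}, we find
$$P_1(u)=\prod_{\deg a\,|\,n}\ \prod_{\theta\in\Theta(a)}\big(1-\theta(qu)^{\deg a}\big).$$
The values $|P_0(1/q)|$ and $|P_2(1/q)|$ are bounded above and away from zero.
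Therefore
\begin{equation}\label{sum}
\log|L_n^*|=O(1)+\sum_{\deg a\,|\,n}\ \sum_{\theta\in\Theta(a)}
\begin{cases}\log|1-\theta|,&\theta\ne1,\\ \log\deg a,&\theta=1.\end{cases}
\end{equation}
There are $O(q^{sn}/n)$ terms, each at most $\log n$. This gives the upper bound.

\emph{The lower bound.} Each factor in \eqref{fact} is a rational function whose
power series has coefficients in $\mathbb Z[\mu_{p^b}]$ and constant term $1$.
Its inverse zeros are thus algebraic integers of degree at most $Dp^b$. So for
$\theta\in\Theta(a)$, the number $q^{\deg a}(1-\theta)$ is an algebraic integer
of degree at most $Dp^b$. By purity, its conjugates have absolute value at most
$2q^{\deg a}$. Taking the norm gives Liouville's inequality:
\begin{equation}\label{Liou}
\theta\ne1\quad\Longrightarrow\quad\log|1-\theta|\ge-C_1n .
\end{equation}

Choose a dense open set $Z\subset W$ on which $\mathcal G$ is lisse. By
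\cite[3.4.1]{De}, $\mathcal G|_Z$ has a lisse quotient $\mathcal H$, pure of
weight $0$, whose eigenvalues at $a$ are exactly $\Theta(a)$. The points $a$ in
\eqref{sum} that lie outside $Z$ or have degree less than $n$ number
$O(q^{(s-1/2)n})$. By \eqref{Liou}, they contribute $O(nq^{(s-1/2)n})$.

Each remaining closed point gives $n$ points of $Z(\F_{q^n})$. For such a point,
let $x(a)$ be the largest of $0$ and the numbers $-\log|1-\theta|$ with
$1\ne\theta\in\Theta(a)$. By \eqref{Liou} and Lemma \ref{lem:close}, the sum
over these points of $Z(\F_{q^n})$ satisfies
$$\sum_ax(a)\ll q^{sn}\log n+\int_0^{C_1n}q^{sn}(e^{-cv}+q^{-cn})\,dv\ll q^{sn}\log n .$$
Dividing by $n$ proves the first assertion.

\emph{Torsion.} Fix a place $v\in U$ at which the reduction of $A$ has the
generic $p$-rank. At a place above $v$, reduction is injective on torsion.
Indeed, for each $m$ it maps the geometric $m$-torsion points onto those of the
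special fibre, and the two groups have the same order. The geometric fibre of
$X_n$ over $v$ is a torsor under $W(\F_{q^n})$, and the $n$th power of the
Frobenius of $v$ acts on it by a translation. So the places above $v$ have
degree at most $np^b\deg v$. Hence $|A(K_n)_{\rm tors}|\le q^{O(n)}$, and
likewise for $A^\vee$. The second assertion now follows from \eqref{BSD}.
\end{proof}

\begin{cor}\label{cor}
{\rm(i)} In an Artin--Schreier--Witt tower with $g_n\gg q^{sn}$, all $\beta_m$
vanish, and every constant abelian variety satisfies \eqref{KT}. More precisely,
$$\log_q(\Sh\cdot\Dl)=dg_n\big(1+O(\log n/n)\big).$$

{\rm(ii)} Let $A/\F_q(t)$ have positive height and semistable reduction at
$\infty$, and let $A_n$ be obtained by the substitution $t\mapsto t^{q^n}-t$. If
the $A_n$ have finite Shafarevich--Tate groups, then their Brauer--Siegel ratio
$\log_q(\Sh\cdot\Dl)/h_n$ tends to $1$.
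\end{cor}

By the Hurwitz formula, the condition in (i) holds whenever $g(X)\ge2$. It also
holds for $y^{q^n}-y=f$ with $f$ nonconstant and all pole orders prime to $p$,
unless the $X_n$ are rational.

\begin{proof}
(i) Here $h_n=0$, $\tau=1$, and $\Sh$ is finite. The group
$\Gamma=W(\F_{q^n})$ acts transitively on the geometric fibres of $X_n\to X$. An
automorphism of a finite abelian group has no more fixed points on a quotient
than on the group itself. Hence a fibre has at most $|\Gamma\cap W(\F_{q^m})|$
points over $\F_{q^m}$, and
\begin{equation}\label{count}
N_m(X_n)\le q^{s\gcd(m,n)}N_m(X).
\end{equation}
Thus $\beta_m=0$, and Theorem \ref{th:gen} applies.

(ii) Here $g_n=0$. The cover is unramified away from $\infty$, where $A$ is
semistable, so $h_n$ is $q^n$ times the height of $A$. Finally
$\log\tau=o(h_n)$ by \cite[\S2.5]{Ul}.
\end{proof}

\begin{remark}
The error term in Theorem \ref{th:gen} is optimal for every constant elliptic
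curve $E_0$. Take $y^{q^n}-y=t^e$, with $e=2$ for $p$ odd and $e=3$ for $p=2$,
and let $4\,|\,n$. The Gauss sums $-\sum\chi\psi_n$ with $\chi$ of order $e$
then equal $q^{n/2}$. So for $a$ of degree $n$, the multiset $\Theta(a)$
consists of the numbers $\chi(a)\alpha_1^{\pm n}$. Formula \eqref{sum} becomes
$$\log|L^*_n|=\frac{2(e-1)}e\cdot\frac{q^n}n\,\Lambda_n+O(nq^{n/2}),$$
where $\Lambda_n=\log|1-\alpha_1^{en}|$ if $\alpha_1^{en}\ne1$, and
$\Lambda_n=\log(en)$ otherwise.

If $\alpha_1$ is not a root of unity, Dirichlet's theorem gives
$\Lambda_n\le-\log n+O(1)$ infinitely often. If it is a root of unity, then
$\Lambda_n\ge\log n$ infinitely often. The latter case also shows that the error
term of Theorem \ref{th:all} is optimal. Indeed, $\delta\ge0$, and the sum over
$m\le M$ in that theorem is $O(q^n/n)$, by \eqref{count} for $m<n$ and by Weil's
bound for $m=n$.
\end{remark}

We close with the problems that remain open.

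\begin{quest}
Is there a family of curves with $\delta\gg g$ for some fixed $A_0$? By Theorem
\ref{th:all}, it would disprove \eqref{KT}. Random matrix heuristics suggest
that such hyperelliptic curves exist, but we cannot construct them.
\end{quest}

\begin{quest}
Can the loss $\ve\lambda$ in Theorem \ref{th:good} be removed, so that
\eqref{KT} holds exactly in some asymptotically good family?
\end{quest}

\begin{quest}
Does Theorem \ref{th:gen} hold for the Kummer covers $y^{q^n-1}=f$? The degrees
of the eigenvalues $\theta$ are then unbounded, and the proof of \eqref{Liou}
breaks down.
\end{quest}

\end{document}
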